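# Efficient sequential stratified inference for the mean with any number of strata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many draws are needed to test the mean of a bounded population at level $\alpha$ when the analyst chooses which of $K$ strata to sample next. Against a simple alternative, a single test supermartingale with randomized selections has expected sample size at most $(\log(1/\alpha)+C)/D$, and no valid test needs fewer than $\log(1/\alpha)/D$ draws on average. Here $D$ is an explicit rate and $C$ depends only on the null mean. This removes the factor of $K$ left open by Spertus, Sridhar and Stark. When the population is unknown, we give tests with finite-sample bounds that hold uniformly over all bounded populations. Apart from an iterated logarithm, the worst-case ratio to the optimum has exact order $1+\sqrt{K/\log(1/\alpha)}$. The ratio can tend to one if and only if $K=o(\log(1/\alpha))$, and in that range we determine the excess up to a power of $\log(\log(1/\alpha)/K)$.

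## 1 Introduction

Auditors often have to certify that the mean of a bounded population exceeds a threshold, using draws taken one at a time from separate strata. In a risk-limiting audit (RLA) of an election, the strata may be counties or types of voting equipment. The test must be valid at every sample size without parametric assumptions, and its cost is the number of ballot cards retrieved.

Spertus, Sridhar and Stark (2024), henceforth SSS, address this problem with *union-of-intersections test sequences* (UI-TSs). A UI-TS runs one test supermartingale (TSM) for each vector of stratum means allowed by the null. Their main optimality result (Lemma 3) concerns a simple alternative and sampling with replacement. It says that the *greedy Kelly* UI-TS is stopping-time optimal for each null vector separately. Different null vectors call for different strata, so the number of draws can exceed the stopping time by a factor of $K$. SSS leave the minimization of the expected sample size open. They conjecture that a greedy selection rule shared by all null vectors approximately solves it, and they ask for an efficient UI-TS that is convex in the null vector.

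The limit $\alpha\to0$ for a fixed population is well understood, through the max–min rate of Chernoff (1959). Garivier and Kaufmann (2016) attain that rate in best-arm identification. Juneja and Krishnasamy (2019) treat half-space hypotheses in exponential families and show that the hardest null equalizes the divergences across arms. Degenne and Serré (2026) give first-order results for very general models. Sandoval, Waudby-Smith and Jordan (2026) do so for betting tests of the hypothesis that every arm is null. For a weighted mean over strata, Hait (2026) identifies the nonparametric rate and gives conditions for attaining its Gaussian analogue. These limits hold $K$ and the population fixed, so they do not describe an audit with $\alpha=0.05$, a narrow margin and dozens of strata. Carpentier and Munos (2012) do quantify the role of $K$, but for mean squared error at a fixed budget.

We give bounds that are uniform in $K$, $\alpha$ and the population.

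- For a simple alternative, one explicit TSM is optimal among all valid tests, up to an overshoot term that does not depend on $K$ (Theorem 1).
- The greedy Kelly UI-TS loses the full factor of $K$. A convex UI-TS with greedy selections is optimal up to an additive constant as $\alpha\to0$. No betting UI-TS is near-optimal uniformly in $K$ (Proposition 1).
- For the composite alternative, we bound the price of not knowing the population from both sides (Theorems 2 and 3).

Several ingredients are borrowed. Betting on importance-weighted draws with control variates appears in Shekhar et al. (2023), who optimize a lower bound on the growth rate; see also Hait (2026). Lemma 1 is a stratified form of the duality of Honda and Takemura (2010). The factor it produces is a numeraire in the sense of Larsson, Ramdas and Ruf (2025). The proof of Theorem 2 combines optimism (Auer, Cesa-Bianchi and Fischer, 2002) with variance-localized risk bounds (Bartlett, Bousquet and Mendelson, 2005). The logarithm in Theorem 3 arises much as in Lai and Robbins (1985).

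Section 2 fixes notation and Section 3 constructs the TSM. Section 4 states the efficiency results. Sections 5 and 6 treat computation and RLAs, and Section 7 says what remains open. Proofs are in the appendix.

## 2 Preliminaries and notation

### 2.1 Population and parameters

A *population* is a tuple $P=(P_1,\dots,P_K)$ of distributions on $[0,1]$. Stratum $k$ has mean $\mu_k$, standard deviation $\sigma_k$ and known weight $w_k>0$, with $\sum_kw_k=1$. We write $\bar x:=\sum_kw_kx_k$ and $P_kg:=\int g\,dP_k$. The population mean is $\mu:=\bar\mu$, and we test
$$H_0:\mu\le\eta_0,\qquad \eta_0\in(0,1).$$
An *alternative* is a population with margin $\Delta:=\mu-\eta_0>0$. The letters $c,C$ denote positive constants that depend only on $\eta_0$ and may change from line to line.

### 2.2 Sampling design

At time $t$ the analyst selects a stratum $S_t$, using the past and possibly auxiliary randomness, and observes a fresh draw $X_t\sim P_{S_t}$. The number of draws from stratum $k$ up to time $t$ is $T_k(t)$. This is sampling with replacement; Section 7 covers sampling without replacement.

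### 2.3 Sequential hypothesis tests

A *test* is a selection rule together with a stopping time $n$ at which $H_0$ is rejected. It has *level* $\alpha$ if $\mathbb P(n<\infty)\le\alpha$ under every null population. Throughout,
$$L:=\log(1/\alpha)\ge1 .$$
A TSM is a process that starts at 1 and is a nonnegative supermartingale under every null population. By Ville's inequality, rejecting when a TSM reaches $1/\alpha$ has level $\alpha$.

Let $\mathcal C:=\{\eta\in[0,1]^K:\bar\eta=\eta_0\}$. A *betting UI-TS* has, for each $\eta\in\mathcal C$, a process
$$M_t(\eta)=\prod_{i\le t}\big[1+\lambda_i(X_i-\eta_{S_i})\big]$$
with predictable bets $\lambda_i\in[0,1/\eta_{S_i}]$. Bets and selections may depend on $\eta$, but all the processes read the same sequence of draws within each stratum. The UI-TS rejects once every $M_t(\eta)$ has reached $1/\alpha$. Its sample size $n$ is the total number of draws read. For each $\eta$, the *greedy Kelly* UI-TS uses the bet and the stratum that maximize the expected logarithm of the next factor.

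## 3 Stratified inference with a single TSM

Choose shifts $a_k\ge0$ and scales $s_k\ge0$ with $\bar s>0$. Select a stratum $S$ at random, draw $X$ from it, and multiply the wealth by $Z$, where
$$\mathbb P(S=k)=p_k:=\frac{w_ks_k}{\bar s},\qquad Z:=\frac{X+a_S}{s_S}\cdot\frac{\bar s}{\eta_0+\bar a}.\tag{1}$$
Under $H_0$ we have $\mathbb EZ\le(\mu+\bar a)/(\eta_0+\bar a)\le1$. Any predictable choice of $(a,s)$ therefore gives a TSM for the whole null, with no minimization over $\mathcal C$.

The best choice is described by shifted geometric means. For $a\ge0$ and $d>0$, put
$$G_k(a):=\exp\{P_k\log(X+a)\},\qquad m_k(d):=\max_{a\ge0}\{e^{-d}G_k(a)-a\}.$$

**Lemma 1.** *For every alternative there is a unique $D>0$ with $\sum_kw_km_k(D)=\eta_0$. Let $a_k^*$ attain $m_k(D)$, and set*
$$s_k^*:=e^{-D}G_k(a_k^*),\qquad \eta_k^*:=m_k(D)=s_k^*-a_k^*.$$

1. *If $\mu_k=0$, then $a_k^*=s_k^*=0$; set $Q_k:=P_k$ and $r_k^*:=1$. If $\mu_k>0$, then $\eta_k^*>0$, and $r_k^*(x):=(x+a_k^*)/s_k^*$ satisfies $P_k\log r_k^*=D$ and $P_k(1/r_k^*)\le1$. Moreover $r_k^*=dP_k/dQ_k$ for a distribution $Q_k$ on $[0,1]$ with mean $\eta_k^*$.*
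2. *$D\le\log(\mu/\eta_0)\le\Delta/\eta_0$ and $\bar\sigma\sqrt D\le\Delta+D/2$.*
3. *$D=\max_p\inf_{Q'}\sum_kp_k\,\mathrm{KL}(P_k,Q'_k)$, where $p$ ranges over probability vectors and $Q'$ over null populations.*

Let $p^*$ be the selection probabilities in (1) for $(a^*,s^*)$. Since $\bar s^*=\eta_0+\bar a^*$, the resulting TSM is
$$M_t^*:=\prod_{i\le t}r^*_{S_i}(X_i).$$
We use the same symbol for this product under other selection rules. Let $B$ be the essential supremum of $\log r_k^*$ under $P_k$, maximized over $k$.

## 4 Efficiency

### 4.1 Simple alternatives

**Theorem 1.** *Fix an alternative. Every level-$\alpha$ test and every betting UI-TS has $\mathbb En\ge L/D$. The test that selects strata independently from $p^*$ and rejects when $M_t^*\ge1/\alpha$ has level $\alpha$ and*
$$\mathbb En\le\frac{L+\min\{B,\;2+\log(1+1/\eta_0)\}}{D}.$$

For $\eta_0=1/2$, the numerator is at most $L+3.1$ for every population and every $K$. If each stratum is constant, then $B=D$ and the test is within one draw of optimal, which is the definition of efficiency in SSS.

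We next compare this with UI-TSs. The bets $\lambda=1/(\eta_k+a_k^*)$ turn each factor into $(X+a_k^*)/(\eta_k+a_k^*)$. With selections shared by all $\eta$, this gives
$$M_t(\eta)=M_t^*\prod_k(p_k^*/q_k)^{T_k(t)},\qquad q_k:=w_k(\eta_k+a_k^*)/\bar s^*,$$
which is log-convex in $\eta$. For $\eta\in\mathcal C$, the vector $q$ is a probability vector. The minimum over all probability vectors is attained at $q_k=T_k(t)/t$ and equals
$$U_t:=M_t^*\exp\Big\{-\sum_kT_k(t)\log\frac{T_k(t)}{tp_k^*}\Big\}.$$
At this minimizer, stratum $k$ has expected log-growth $D+\log(tp_k^*/T_k(t))$. The *greedy* rule therefore selects a stratum minimizing $T_k(t)/p_k^*$.

**Proposition 1.** *Suppose every $\mu_k>0$.*

1. *The greedy Kelly UI-TS has $\mathbb En\ge KL/D$.*
2. *Rejecting when $U_t\ge1/\alpha$ has level $\alpha$ under any selection rule. With greedy selections,*
$$\mathbb En\le\frac1D\Big(L+B+\frac{2K^2B}{L\min_kp_k^*}\Big).$$
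3. *Suppose the strata have equal weights and every item equals $\mu>\eta_0$. Then every betting UI-TS has $n>K\eta_0/\mu$, whereas $M^*$ stops after $\lceil L/\log(\mu/\eta_0)\rceil$ draws.*

For a simple alternative, part 2 supplies the convex UI-TS that SSS ask for, and confirms their conjecture for this greedy rule as $\alpha\to0$. By part 3, no choice of bets or selections makes a betting UI-TS near-optimal uniformly in $K$.

### 4.2 The composite alternative

Now suppose the population is unknown. For $j\ge1$, define
$$\psi_j(x):=\begin{cases}x\log^j(e/x),&0<x\le1,\\ \sqrt x,&x\ge1.\end{cases}$$
We say that a test is *told the scale* if it is given a number $D_0$ with $D_0\le D\le2D_0$. Its level must hold whatever number it is given.

**Theorem 2.** *For every $K$, $w$ and $\alpha\le1/e$, there is a level-$\alpha$ test such that, for every alternative,*
$$\mathbb En\le\big(1+C\psi_5(K/L)\big)\frac{\ell}{D},\qquad \ell:=L+2\log\log(e+1/D).$$
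*If the test is told the scale, $\ell$ may be replaced by $L$.*

The theorem makes no assumption on the support, variances or weights of the strata. Without information about the scale, an iterated logarithm is unavoidable even for $K=1$ (Farrell, 1964; Agrawal, Ram and Ramdas, 2025).

**Theorem 3.** *Suppose the strata have equal weights, $K\ge C$ and $\alpha\le1/e$. For every level-$\alpha$ test, even one that is told the scale, some alternative has*
$$\mathbb En\ge\big(1+c\,\psi_1(K/L)\big)\frac LD .$$

For tests that are told the scale, the minimax ratio of $\mathbb En$ to the optimum in Theorem 1 is thus of order $1+\sqrt{K/L}$ throughout the range of $K$ and $\alpha$. For $K\ll L$, the worst-case excess $D\,\mathbb En-L$ lies between constant multiples of $K\log(L/K)$ and $K\log^5(L/K)$. In particular, it is not $O(K)$.

**Corollary 1.** *Let $\alpha\to0$ with $K=K(\alpha)$ strata of equal weight. There are level-$\alpha$ tests with $\sup D\,\mathbb En/L\to1$, the supremum being over all alternatives with $D\ge\alpha$, if and only if $K=o(L)$.*

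Theorem 2 uses one of two tests, according to whether $K/L$ exceeds a small constant $\delta_0=\delta_0(\eta_0)$.

**Many strata ($K>\delta_0L$).** Run independent rounds $j=1,2,\dots$ with budget $N=N_j:=2^j\lceil L+\sqrt{KL}\rceil$. Put $\ell_j:=L+\log(2j(j+1))$.

1. Let $h_k:=\lfloor Nw_k\rfloor$. If $h_k\ge1$, take one draw $z_k$ and $h_k$ further pairs from stratum $k$. Let $(h_k+1)v_k^2$ be one plus the sum of the squared differences within pairs. If $h_k=0$, set $z_k:=0$ and $v_k:=1$.
2. Make $N$ draws with selection probabilities $p_k:=w_k(1+v_k/\bar v)/2$. For each, record $Y:=\bar z+(w_S/p_S)(X-z_S)\in[-2,3]$.
3. Reject if the sample mean of the $Y$'s exceeds $\eta_0+\sqrt{2\hat V\ell_j/N}+35\ell_j/(3(N-1))$, where $\hat V$ is their unbiased sample variance.

**Few strata ($K\le\delta_0L$).** Put $\delta:=K/L$, $\Lambda:=\log(1/\delta)$ and
$$\Theta:=\{(a,s):s\ge\delta,\ \delta s\le a\le s\}.$$
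For $\theta=(a,s)$, let
$$r(x):=(x+a)/s,\qquad H(P_k,\theta):=s-a+sP_k\log r.$$
For $\theta\in\Theta^K$, with $p_k$ as in (1), let
$$J(\theta):=\frac{\sum_kw_kH(P_k,\theta_k)-\eta_0}{\bar s}=\sum_kp_kP_k\log r_k+1-\frac{\eta_0+\bar a}{\bar s}.$$
Since $-\log y\ge1-y$, the factor in (1) satisfies $\mathbb E\log Z\ge J(\theta)$.

1. Divide time into blocks of length $\lceil L\rceil$. The first $K$ draws of each block visit every stratum once and carry no bet.
2. At any other time $t$, let $\nu_k$ be the largest power of two not exceeding $T_k(t-1)$. Let $\hat P_k$ be the empirical distribution of the first $\nu_k$ draws from stratum $k$, and let $\hat J$ be $J$ computed from $\hat P$.
3. Choose $\theta_t\in\Theta^K$ to maximize $\hat J(\theta)+\beta\sum_kp_k/\nu_k$ to within $1/t$. Select and bet by (1). Here $\beta$ is a constant multiple of $\Lambda^4$, fixed in Appendix A.5.
4. Let $W_j(t)$ be the product of the factors at times in $(2^jK,t]$. Reject when the TSM $\sum_{j\ge1}W_j(t)/(j(j+1))$ reaches $1/\alpha$.

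## 5 Computation

Each $m_k(d)$ is a concave maximization in one variable, and $D$ can be found by bisection on $(0,\log(1/\eta_0)]$. The test for few strata separates in the same way. Its objective exceeds a trial value $d$ somewhere if and only if
$$\sum_kw_k\sup_{(a,s)\in\Theta}\{H(\hat P_k,(a,s))+(\beta/\nu_k-d)s\}>\eta_0 .$$
Each bisection step thus solves $K$ concave problems in two variables. None of the tests searches over $\mathcal C$.

## 6 Application to risk-limiting audits

In a two-candidate ballot-polling audit, $\eta_0=1/2$ and the strata are Bernoulli. Each $Q_k$ is then Bernoulli, with mean $\eta_k^*<\mu_k$ and divergence $D$ from $P_k$. Take $\alpha=0.05$.

For the two equal strata with means $0.35$ and $0.85$, an instance of the design simulated by SSS, we find $\eta^*\approx(0.245,0.755)$, $D\approx0.0273$ and $p^*\approx(0.48,0.52)$. No valid test averages fewer than 109 cards, and $M^*$ averages at most 123. The greedy Kelly UI-TS averages at least 219.

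If every stratum has mean $0.6$, the optimum and the expected sample size of $M^*$ both lie between 148 and 158, whatever $K$ is. The greedy Kelly UI-TS averages at least $148K$.

## 7 Discussion and conclusions

Randomizing the selections removes the dependence on $K$ for a simple alternative. It does require the auditor to follow the stated probabilities. If selections may be overridden, $U_t$ remains valid.

All our tests and upper bounds carry over to sampling without replacement. Suppose $i$ of the $N_k$ items in stratum $k$ have been retrieved. Reuse a uniformly chosen one with probability $i/N_k$, and otherwise retrieve a new one. This reproduces sampling with replacement using at most $n$ retrievals. Our lower bounds concern sampling with replacement only.

We have not determined the power of the logarithm when $K\ll L$; it lies between 1 and 5. We have also not optimized the constants in Theorem 2, which may be large.

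## Appendix A: Proofs

Let $\chi(y):=y-1-\log y\ge0$. We use the elementary inequalities
$$\chi(y)\ge\frac{(\log y)^2}{2+|\log y|},\qquad \chi(y)\le4\big(1+\log^+(1/y)\big)(y-1)^2.\tag{2}$$

### A.1 Proof of Lemma 1

The function $G_k$ is continuous and $G_k(a)\le\mu_k+a$. So $m_k(d)$ is attained, and $0\le m_k(d)\le e^{-d}\mu_k$. As a supremum of convex functions, $m_k$ is convex and hence continuous. Since $G_k(a)-a\to\mu_k$ as $a\to\infty$, we have $m_k(d)\to\mu_k$ as $d\downarrow0$.

If $\mu_k>0$, then $G_k(a)/a\to\infty$ as $a\downarrow0$, so $m_k$ is positive and strictly decreasing. This gives existence and uniqueness of $D$, and $\eta_0\le e^{-D}\mu$.

*Part 1.* If $\mu_k=0$, then $G_k(a)=a$ and the claim is immediate. Otherwise $P_k\log r_k^*=D$ by the definition of $s_k^*$. The derivative of $e^{-D}G_k(a)-a$ is $e^{-D}G_k(a)P_k[1/(X+a)]-1$. Hence $P_k(1/r_k^*)=1$ if $a_k^*>0$. If $a_k^*=0$, monotone convergence gives $P_k(1/r_k^*)\le1$.

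Let $Q_k$ be the measure $(1/r_k^*)\,dP_k$, with any missing mass placed at 0. Mass is missing only if $r_k^*(0)=0$, so $dP_k=r_k^*\,dQ_k$. The identity $Q_kr_k^*=1$ says that $Q_k$ has mean $s_k^*-a_k^*$.

*Part 2.* The bound on $D$ was shown above. For $\mu_k>0$, put
$$\Delta_k:=\mu_k-\eta_k^*=s_k^*(P_kr_k^*-1)=s_k^*Q_k(r_k^*-1)^2.$$
From $\log r\le r-1$ we get $s_k^*D\le\Delta_k$. Since $a_k^*\le s_k^*$, we have $r_k^*\le1+1/s_k^*$. Therefore
$$\sigma_k^2\le P_k(X-\eta_k^*)^2=(s_k^*)^2Q_k[r_k^*(r_k^*-1)^2]\le(s_k^*+1)\Delta_k .$$
Thus $\sigma_k^2D\le\Delta_k(\Delta_k+D)\le(\Delta_k+D/2)^2$. Take square roots and average with weights $w_k$.

*Part 3.* The population $Q$ is null and has $\mathrm{KL}(P_k,Q_k)\le D$ for every $k$. Conversely, for any null $Q'$ we have $\mathrm{KL}(P_k,Q'_k)\ge P_k\log r_k^*-\log Q'_kr_k^*$. Also $\sum_kp_k^*\log Q'_kr_k^*\le0$, by Jensen's inequality and (1). $\square$

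### A.2 Proof of Theorem 1

Consider a test with $\mathbb En<\infty$. Let $n_0$ count its draws from strata with $\mu_k=0$. Under any selection rule, $M_t^*$ is the likelihood ratio of $P$ to $Q$. Hence
$$\alpha\ge\mathbb P_Q(n<\infty)\ge\mathbb E[1/M_n^*]\ge\exp(-\mathbb E\log M_n^*).$$
Wald's identity gives $\mathbb E\log M_n^*=D\,\mathbb E(n-n_0)$, so
$$\mathbb En\ge L/D+\mathbb En_0.\tag{3}$$
The argument uses validity only under $Q$. It therefore applies to the component of a betting UI-TS at $\eta^*$, whose stopping time is at most the sample size of the UI-TS.

With selections from $p^*$, the process $\log M_t^*$ is a random walk whose increment $\zeta$ has mean $D$. By Wald's identity, $D\,\mathbb En$ equals $L$ plus the expected overshoot. The overshoot is at most $B$. By the inequality of Lorden (1970), its expectation is also at most $\mathbb E(\zeta^+)^2/\mathbb E\zeta$.

Lemma 1 gives $P_k\chi(1/r_k^*)\le D$. So by (2),
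$$P_k(\log^+r_k^*)^2\le\{2+\log(1+1/s_k^*)\}D.$$
Finally, Jensen's inequality and $\bar s^*\ge\eta_0$ give
$$\sum_{k:\,p_k^*>0}p_k^*\log(1+1/s_k^*)\le\log(1+1/\bar s^*)\le\log(1+1/\eta_0).\qquad\square$$

### A.3 Proof of Proposition 1

*Part 1.* By Theorem 1 we may assume $K\ge2$. Fix $k$. Take $\eta\in\mathcal C$ near $\eta^*$, with $\eta_k<\eta_k^*$ and $\eta_j\ge\eta_j^*$ for $j\ne k$. This is possible because $\eta^*\in(0,1)^K$. For any bet in any stratum $j$,
$$P_j\log[1+\lambda(X-\eta_j)]\le D+\log[1+\lambda(\eta_j^*-\eta_j)].$$
So the best log-growth is at most $D$ for $j\ne k$, and at most $D+\log(\eta_k^*/\eta_k)$ for $j=k$. In stratum $k$ it exceeds $D$, as the bet $1/(\eta_k+a_k^*)$ shows.

The component at $\eta$ therefore draws only from stratum $k$. By Wald's identity it averages at least $L/(D+\log(\eta_k^*/\eta_k))$ draws. Let $\eta\to\eta^*$ and sum over $k$.

*Part 2.* The level follows from $U_t\le\min_{\mathcal C}M_t(\eta)$. The smallest ratio $T_k(t)/p_k^*$ is at most $t$, so the greedy rule maintains $T_k(t)\le tp_k^*+1$. The differences $T_k(t)-tp_k^*$ sum to zero, so their squares sum to at most $K+K^2$. Hence
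$$\log\frac{M_t^*}{U_t}\le\sum_k\frac{(T_k(t)-tp_k^*)^2}{tp_k^*}\le\frac{2K^2}{t\min_kp_k^*}.$$
Put $\epsilon:=2K^2B/(L\min_kp_k^*)$. If $\log M_t^*\ge L+\epsilon$, then $t\ge L/B$, and so $\log U_t\ge L$. Every stratum contributes mean log-growth $D$, so Wald's identity gives the bound.

*Part 3.* Suppose at most $K\eta_0/\mu$ strata are read. Then some $\eta\in\mathcal C$ has $\eta_k=\mu$ on all of them, and $M_t(\eta)$ stays at 1. For $M^*$, we have $a^*=0$ and every factor equals $\mu/\eta_0$. $\square$

### A.4 Proof of Theorem 2 for many strata

We use Theorem 4 of Maurer and Pontil (2009). For $N\ge2$ IID variables in an interval of length $R$, the sample mean exceeds the mean by more than
$$\sqrt{2\hat Vy/N}+7Ry/(3(N-1))$$
with probability at most $2e^{-y}$. Given the pilot draws of step 1, the $Y$'s are IID with mean $\mu$. So round $j$ has level $\alpha/(j(j+1))$, and the test has level $\alpha$.

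Put $b_k:=P_k(X-z_k)^2$. The conditional variance of $Y$ satisfies
$$V\le\sum_kw_k^2b_k/p_k\le2\bar v\sum_kw_kb_k/v_k.$$

Suppose $h_k\ge1$. The squared differences lie in $[0,1]$ and have mean $2\sigma_k^2$, so $\mathbb Ev_k\le\sqrt2\sigma_k+(Nw_k)^{-1/2}$. By convexity, replacing them with Bernoulli variables of the same mean can only increase $\mathbb Ev_k^{-2}$. Since $\mathbb E[1/(1+\mathrm{Bin}(h,q))]\le1/((h+1)q)$, we get $\mathbb Ev_k^{-2}\le1/(2\sigma_k^2)$. Also $b_k$ is independent of $v_k$ and has mean $2\sigma_k^2$. Hence $\mathbb E(b_k/v_k)\le\sqrt2\sigma_k$.

If $h_k=0$, both $v_k$ and $b_k/v_k$ are at most $(Nw_k)^{-1/2}$. So $\bar v$ and $\sum_kw_kb_k/v_k$ each have expectation at most
$$u:=\sqrt2\,\bar\sigma+\sqrt{K/N}.$$

By Markov's inequality, $V\le512u^2$ with probability at least $7/8$. Given the pilot, with probability at least $7/8$, both $\hat V\le16V$ and the sample mean is at least $\mu-4\sqrt{V/N}$. So round $j$ rejects with probability at least $3/4$ whenever
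$$\Delta\ge C\big(u\sqrt{\ell_j/N}+\ell_j/N\big).$$

By Lemma 1(2), both $\bar\sigma^2/\Delta^2$ and $1/\Delta$ are at most $C/D$. It therefore suffices that $N\ge C(\ell_j+\sqrt{K\ell_j})/D$, which follows from $2^j\ge C\ell_j/(LD)$.

Let $j^*$ be the first round satisfying this last condition. All later rounds satisfy it, because $2^j/\ell_j$ is nondecreasing. We have $j^*\le C\log(e+1/D)$, so $\ell_{j^*}\le C\ell$ and $2^{j^*}\le C\ell/(LD)$. Round $j$ uses at most $4N_j$ draws, so
$$\mathbb En\le\sum_j4N_j\,4^{-(j-j^*)^+}\le CN_{j^*}\le C\big(1+\sqrt{K/L}\big)\ell/D.$$
This is the required bound when $K/L>\delta_0$. If the test is told the scale, multiply every budget by $\lceil1/D_0\rceil$. Then $j^*\le C$, and $L$ replaces $\ell$. $\square$

### A.5 Proof of Theorem 2 for few strata

We take $\delta_0\le1/e$ small enough for the steps below. On $\Theta$ we have $\delta\le r\le2/\delta$ and $a\ge\delta^2$. It follows that $|\log Z|\le C\Lambda$. The constants in the next two lemmas are absolute. Both lemmas concern one stratum, whose index we drop.

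**Lemma 2.** *Let $\hat P$ be the empirical distribution of $\nu$ IID draws from $P$. There is a function $\xi\ge1$ of these draws, with $\mathbb P(\xi>y)\le C\Lambda e^{-y}$ for $y\ge1$, such that*
$$|(\hat P-P)g|\le C\Big(\sqrt{\Lambda\xi\operatorname{Var}_P(g)/\nu}+\Lambda\xi/\nu\Big)$$
*simultaneously for all $g(x)=\log(x+a)-\log(x+a')$ and all $g(x)=\log(x+a)$ with $a,a'\ge\delta^2$.*

*Proof.* Cover $[\delta^2,\infty]$ by $[1,\infty]$ and by the intervals $[z,2z]$ for $z=2^{-1},\dots,2^{-I}$, where $I\le C\Lambda$. On these intervals define

- $f_z(x):=x/(x+z)$ and $\kappa(a):=1-z/a$, for $z<1$;
- $f_1(x):=2x/(x+1)$ and $\kappa(a):=(1-1/a)/2$, for $z=1$.

In each case $f_z$ is increasing, $f_z\in[0,1]$ and $\kappa\in[0,1/2]$. Moreover
$$\log(x+a)=\text{const}+\log(x+z)+\log(1-\kappa(a)f_z(x)).$$
This includes $a=\infty$ if $\log(x+\infty)$ is read as a constant.

Take $a<a'\le\infty$. Split $[a,a']$ along the cover and expand the logarithms. This gives
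$$g=\text{const}+\sum_z\sum_{j\ge1}\gamma_{z,j}f_z^j,\qquad 0\le\gamma_{z,j}\le2^{1-j}\gamma_{z,1}\le2^{-j},$$
since each coefficient has the form $(\kappa'^j-\kappa^j)/j$ with $0\le\kappa\le\kappa'\le1/2$. Increasing functions of $X$ are nonnegatively correlated, so
$$\operatorname{Var}g\ge\sum_z\gamma_{z,1}^2\operatorname{Var}f_z.$$

Let $\xi$ be the least number that is at least 1 and satisfies, for all $z$ and $j$,
$$|(\hat P-P)f_z^j|\le\sqrt{2j\xi\operatorname{Var}(f_z^j)/\nu}+j\xi/\nu.$$
Bernstein's inequality gives $\mathbb P(\xi>y)\le2(I+1)\sum_je^{-jy}$. Also $\operatorname{Var}(f_z^j)\le j^2\operatorname{Var}f_z$. Sum over $j$, and then apply Cauchy–Schwarz over the $I+1$ values of $z$. $\square$

For $\theta=(a,s)$, define the *deficit*
$$\varepsilon(\theta):=m(D)-H(P,\theta)+Ds.$$
For fixed $a$, the maximum of $H-Ds$ over $s$ is $e^{-D}G(a)-a$, so $\varepsilon\ge0$. The deficit is convex. It tends to infinity with $s$, because $H$ is at most the stratum mean. Let $\theta^\circ=(a^\circ,s^\circ)$ minimize it over $\Theta$, and let $r^\circ$ be the corresponding function $r$.

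**Lemma 3.** *For every $\theta\in\Theta$:*

1. $\varepsilon(\theta^\circ)\le2\delta D(1+s^*)$;
2. $P(\log r^\circ)^2\le C\Lambda D$;
3. $sP(\log r-\log r^\circ)^2\le C\Lambda\,\varepsilon(\theta)$;
4. $D(\sqrt s-\sqrt{s^*})^2\le C\Lambda\,\varepsilon(\theta)$.

*Proof.* *Part 1.* With $h:=2\delta(1+s^*)$, the point $(a^*+h,s^*+h)$ lies in $\Theta$. By concavity of the logarithm, $H$ is at least $\eta^*+s^*D$ there. So the deficit at that point is at most $hD$.

*Parts 2 and 3.* We have
$$\nabla\varepsilon(\theta^\circ)=\big(1-P(1/r^\circ),\ D-P\log r^\circ\big).$$
The direction $(1,1)$ is feasible, so $P\chi(1/r^\circ)\le D$. Direct calculation gives
$$\varepsilon(\theta)-\varepsilon(\theta^\circ)-\nabla\varepsilon(\theta^\circ)\cdot(\theta-\theta^\circ)=sP\chi(r/r^\circ).$$
The gradient term is nonnegative by optimality, so $sP\chi(r/r^\circ)\le\varepsilon(\theta)$. Both claims now follow from (2).

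*Part 4.* If the stratum mean is zero, then $s^*=0$ and $\varepsilon(\theta)\ge Ds$. Otherwise, let $a(s)$ maximize $H$ over $a\ge0$, and write $r_s:=(X+a(s))/s$. Put $s_0:=1/P(1/X)$. For $s\le s_0$ we have $a(s)=0$. For $s>s_0$, the maximizer $a(s)\in(0,s]$ solves $P(1/r_s)=1$.

The maximum value has continuous derivative $\Gamma(s):=P\log r_s\ge0$ in $s$, and $\Gamma(s^*)=D$. Therefore
$$\varepsilon(\theta)\ge\int_{s^*}^s(D-\Gamma(u))\,du.\tag{4}$$

For $s<s_0$, we have $-s\Gamma'(s)=1$. For $s>s_0$, put $V:=P(1/r_s-1)^2$. Implicit differentiation gives $a'(s)=1/(1+V)$, and hence $-s\Gamma'(s)=V/(1+V)$. In particular, $\Gamma$ is nonincreasing.

Now let $s\ge\delta/2$. Then $r_s\le1+2/\delta$, so $\Gamma(s)\le C\Lambda$. If also $s>s_0$, then $\Gamma(s)=P\chi(1/r_s)\le C\Lambda V$ by (2). In both cases $-s\Gamma'(s)\ge c\Gamma(s)/\Lambda$. Hence $s^{c/\Lambda}\Gamma(s)$ is nonincreasing on $[\delta/2,\infty)$.

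If $s>s^*$, compare with the midpoint $(s+s^*)/2\ge\delta/2$, where $\Gamma\le D$. On the top quarter of $[s^*,s]$ this gives $D-\Gamma\ge cD(s-s^*)/(\Lambda s)$. If $s<s^*$, compare with $s^*$. On the lower half of $[s,s^*]$ this gives $\Gamma-D\ge cD(s^*-s)/(\Lambda s^*)$. In either case (4) yields
$$\varepsilon(\theta)\ge\frac{cD(s-s^*)^2}{\Lambda\max(s,s^*)}\ge\frac{cD}{\Lambda}(\sqrt s-\sqrt{s^*})^2.\qquad\square$$

**The loss on one draw.** For $\theta\in\Theta^K$, put
$$\rho(\theta):=D-J(\theta)=\sum_kw_k\varepsilon_k(\theta_k)/\bar s.$$
Let $\theta^\circ$ collect the stratumwise minimizers. Write $p^\circ$ for its selection probabilities and $\rho^\circ:=\rho(\theta^\circ)$.

Since $\bar s^*\ge\eta_0$, Lemma 3(1) gives $\sum_kw_k\varepsilon_k(\theta_k^\circ)\le C\delta D\bar s^*$. Lemma 3(4) then gives $\bar s^\circ\ge\bar s^*/4$ for small $\delta_0$. Hence $\rho^\circ\le C\delta D$.

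Apply the inequality $\big\|\,x/\|x\|-y/\|y\|\,\big\|\le2\|x-y\|/\|x\|$ to $x_k=\sqrt{w_ks_k}$ and $y_k=\sqrt{w_ks_k^*}$. With Lemma 3(4), it gives $D\sum_k(\sqrt{p_k}-\sqrt{p_k^*})^2\le C\Lambda\rho(\theta)$. The triangle inequality and Lemma 3(3) now give
$$D\sum_k(\sqrt{p_k}-\sqrt{p_k^\circ})^2\le C\Lambda(\rho(\theta)+\rho^\circ),\qquad \sum_kp_k\operatorname{Var}_{P_k}\log\frac{r_k}{r_k^\circ}\le C\Lambda\rho(\theta).\tag{5}$$

Let $\xi_{k,\nu}$ be the variable of Lemma 2 for the first $\nu$ entries of the IID sequence of stratum $k$. Choose a constant multiple $\xi_0$ of $\Lambda$ such that
$$\|(\xi_{k,\nu}-\xi_0)^+\|_2\le\delta.$$
At a betting time $t$, abbreviate $\xi_k:=\xi_{k,\nu_k}$ and $\rho_t:=\rho(\theta_t)$. Let $p_k,r_k$ refer to $\theta_t$. Comparing the objective at $\theta_t$ and at $\theta^\circ$ gives
$$\rho_t\le\rho^\circ+\frac1t+\sum_kp_k(\hat P_k-P_k)\log\frac{r_k}{r_k^\circ}+\sum_k(p_k-p_k^\circ)(\hat P_k-P_k)\log r_k^\circ+\beta\sum_k\frac{p_k-p_k^\circ}{\nu_k}.$$

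By Lemma 2, Cauchy–Schwarz and (5), the first sum is at most
$$\rho_t/4+C\Lambda^2\sum_kp_k\xi_k/\nu_k.$$
By Lemmas 2 and 3(2), the second sum is at most
$$C\Lambda\sum_k|p_k-p_k^\circ|\Big(\sqrt{D\xi_k/\nu_k}+\xi_k/\nu_k\Big)\le\frac{\rho_t+\rho^\circ}4+C\Lambda^3\sum_k(p_k+p_k^\circ)\frac{\xi_k}{\nu_k}.$$
The last step uses $|p-p^\circ|\le|\sqrt p-\sqrt{p^\circ}|\sqrt{2(p+p^\circ)}$ and (5).

Together, the two sums are at most $\rho_t/2+\rho^\circ/4+C_1\Lambda^3\sum_k(p_k+p_k^\circ)\xi_k/\nu_k$ for an absolute constant $C_1$. Set $\beta:=C_1\Lambda^3\xi_0$. The bonus then cancels most of the $p^\circ$ term, leaving
$$\rho_t\le C\delta D+\frac2t+C\Lambda^3\sum_kp_k\frac{\xi_k+\xi_0}{\nu_k}+C\Lambda^3\sum_kp_k^\circ\frac{(\xi_k-\xi_0)^+}{\nu_k}.\tag{6}$$

**Summing the losses.** Let $j\ge1$ be least with $2^jD\ge1$, and put $t_0:=2^jK$. Then $K\le Dt_0\le CK$, and
$$\ell':=L+\log(j(j+1))\le\ell+C.$$
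The test has stopped by the first time that $\log W_j\ge\ell'$. Let $\tau$ be that time, truncated at an arbitrary finite horizon beyond $t_0$. Put $y:=D\,\mathbb E\tau$, so that $\mathbb E\tau/t_0\le y/K$. The draws without bets ensure that $\nu_k\ge t/(4L)$ at every betting time. We sum (6) over the betting times in $(t_0,\tau]$.

Consider the first sum in (6). Its terms are predictable, so in expectation we may replace $p_k$ by $1\{S_t=k\}$. For each power of two $\nu$, at most $\nu$ draws from stratum $k$ are made while $\nu_k=\nu$. None is made unless $T_k(\tau)\ge\nu$. Also $\|\xi_{k,\nu}+\xi_0\|_2\le C\Lambda$.

With $\nu$ ranging over powers of two, Cauchy–Schwarz bounds the expected total by the first expression below. Markov's inequality and concavity give the rest:
$$\begin{aligned}C\Lambda\sum_k\sum_{\nu\ge t_0/(4L)}\sqrt{\mathbb P(T_k(\tau)\ge\nu)}&\le C\Lambda\sum_k\log\Big(2+\frac{4L\,\mathbb ET_k(\tau)}{t_0}\Big)\\&\le C\Lambda K\log\Big(2+\frac{4y}{\delta K}\Big)\le C\Lambda K(\Lambda+y/L).\end{aligned}$$

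The second sum in (6) is at most $\sum_kp_k^\circ\sum_{\nu\ge t/(4L)}(\xi_{k,\nu}-\xi_0)^+/\nu$. This has $L^2$ norm at most $8\delta L/t=8K/t$. Its expected total, together with that of $2/t$, is therefore at most
$$CK\sum_{t>t_0}\frac{\sqrt{\mathbb P(\tau\ge t)}}t\le CK\log(2+y/K)\le CK(\Lambda+y/L).$$
Altogether,
$$\mathbb E\sum_t\rho_t\le CK\Lambda^5+C\delta\Lambda^4y.$$

There are at least $\tau-t_0-(\delta\tau+K)$ betting times in $(t_0,\tau]$. At each of them the conditional mean of $\log Z$ is at least $D-\rho_t$. By optional stopping,
$$\ell'+C\Lambda\ge\mathbb E\log W_j(\tau)\ge y-CK\Lambda^5-C\delta\Lambda^4y.$$
For small $\delta_0$ we have $C\delta\Lambda^4\le1/2$. Since $1\le K\le\delta\ell$, it follows that $y\le(1+C\delta\Lambda^5)\ell$. Let the horizon tend to infinity.

If the test is told the scale, use the single starting time $t_0:=K\lceil1/D_0\rceil$ with weight one. Then $\ell'=L$. $\square$

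### A.6 Proof of Theorem 3 and Corollary 1

Put $b:=\min(\eta_0,1-\eta_0)/4$ and assume $K\ge4/b^2$. We may assume that $\mathbb En<\infty$ under all the alternatives below. Within each of the two families of alternatives, a single $D_0$ is a correct scale for every member.

**First family.** We claim that for each $\gamma\in[2/K,b]$, some alternative has
$$D\ge\gamma/2\qquad\text{and}\qquad\mathbb En\ge L/D+c\min(K,L/\gamma^2).\tag{7}$$

Make a uniformly chosen set of $M$ strata identically 1, and make the rest identically 0. The choice $M=M_0:=\lfloor\eta_0K\rfloor$ gives null populations. The choice $M=M_1:=\lceil(\eta_0+\gamma)K\rceil$ gives alternatives with $D=\log(M_1/(K\eta_0))\ge\gamma/2$. Note that $M_1-M_0\le2\gamma K$. Put
$$d:=\lfloor(b/320)\min(K,L/\gamma^2)\rfloor.$$

Suppose $i\le d$ strata have been visited and $j$ of them contained ones. The next new stratum contains ones with probability $(M-j)/(K-i)$. For both values of $M$ this lies in $[b,1-b]$, and the two values differ by at most $4\gamma$. The divergence between the two laws of the first $d$ new strata is therefore at most $32\gamma^2d/b\le L/10$.

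Let $\pi$ be the probability, under $M_1$, of rejecting after visiting at most $d$ strata. Under $M_0$ this probability is at most $\alpha$. By data processing, $\pi L-\log2\le L/10$, so $\pi\le4/5$.

Thus at least $d+1$ strata are visited with probability at least $1/5$. Each of the first $d+1$ new strata is identically 0 with conditional probability at least $b$. So $\mathbb En_0\ge b(d+1)/5$ on average over the alternatives, and (3) proves (7).

Take $\gamma=b\min(1,\sqrt{L/K})$. Then (7) gives
$$D\,\mathbb En/L\ge1+c\min(K/L,\sqrt{K/L}).$$
This proves Theorem 3 when $L/K$ is at most any fixed constant.

**Second family.** Make $K_1:=K-\lfloor bK\rfloor$ strata identically 1. Independently, make each remaining stratum identically 0 or Bernoulli$(1/2)$, with equal probability. Since $K_1/K\ge\sqrt{\eta_0}$, every resulting population has
$$\tfrac12\log(1/\eta_0)\le D\le\log(1/\eta_0).$$
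Let $R$ be the largest value of $D\,\mathbb En-L$ over this family. Let $A$ be the set of Bernoulli strata in which no 1 has been seen when the test stops. Let $n_1$ count the draws from the strata that are identically 1.

*The test misses many strata.* Let $k$ be one of the $\lfloor bK\rfloor$ random strata. The chance that $k\in A$, given that $k$ is Bernoulli, equals the expectation of $2^{-T_k(n)}$ given that $k$ is identically 0. By (3), $\mathbb En_0\le CR$. Averaging over the family and applying Jensen's inequality gives
$$\mathbb E|A|\ge cKe^{-CR/K}.\tag{8}$$

*Missed strata are costly.* Fix a population in the family. In Lemma 1, a stratum that is identically 1 has $Q_k=\mathrm{Bernoulli}(e^{-D})$. The Bernoulli strata have a common value $\eta_k^*=:\eta'\ge c$, and $r_k^*(0)\ge1/2$.

For a set $I$ of Bernoulli strata, modify $Q$ as follows. Make the strata in $I$ identically 0. Raise the Bernoulli parameter $e^{-D}$ of the $K_1$ constant strata by $|I|\eta'/K_1$; it remains at most $K\eta_0/K_1\le1$. The resulting population is null. On the event $A=I$, its likelihood ratio with respect to $P$ is
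$$\frac1{M_n^*}\prod_{k\in I}\big(2r_k^*(0)\big)^{T_k(n)}\Big(1+\frac{|I|\eta'e^D}{K_1}\Big)^{n_1}\ge\frac{\exp(cn_1|A|/K)}{M_n^*}.$$
Summing over $I$ shows that the right side has expectation at most $2^K\alpha$ under $P$. Since $\mathbb E\log M_n^*\le L+R$, Jensen's inequality gives
$$c\,\mathbb E[n_1|A|]/K\le K+R.\tag{9}$$

Replacing the strata that are identically 1 in $P$ by Bernoulli$(\eta_0/2)$ also gives a null population. Hence $\mathbb E(\eta_0/2)^{n_1}\le\alpha$, so $n_1\ge cL$ except with probability $\sqrt\alpha$. It follows that
$$\mathbb E[n_1|A|]\ge cL(\mathbb E|A|-K\sqrt\alpha).$$
Insert this in (9), average over the family, and use (8) and $L\sqrt\alpha\le1$. We obtain
$$L/K\le C(1+R/K)e^{CR/K}.$$
Once $L/K$ exceeds a constant, this forces $R\ge cK\log(eL/K)$. Theorem 3 follows.

**Corollary 1.** If $D\ge\alpha$, then $\ell=L+O(\log L)$, so Theorem 2 shows that $K=o(L)$ suffices. If $K/L$ stays bounded away from zero along a subsequence, apply (7) with $\gamma=b$. It gives alternatives with $D\ge b/2$ and $D\,\mathbb En/L\ge1+c\min(K/L,1)$. $\square$
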